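# A short proof of the Kazhdan–Lusztig correspondence for weight modules of affine $\mathfrak{sl}_2$ at admissible levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig and Lentner proved that the weight modules of $L_k(\mathfrak{sl}_2)$ at an admissible level form the braided tensor category of Yetter–Drinfeld modules over an explicit Nichols algebra. We give a short proof, starting from the same earlier results on vertex algebras. The Hopf algebra is the associated graded of one projective object. The equivalence reduces to the invertibility of one algebra map. The Nichols property follows from one component of the bialgebra axiom.

## 1. Introduction

Let $k=-2+t$, where $t=u/v$ and $u,v\ge2$ are coprime. Let $\mathcal D^k$ be the braided tensor category of finitely generated weight modules of $L_k(\mathfrak{sl}_2)$.

Adamović [Ad] embedded $L_k(\mathfrak{sl}_2)$ in $\mathrm{Vir}_{u,v}\otimes\Pi(0)$, the product of a Virasoro minimal model and a half-lattice vertex algebra. The weight modules of this larger algebra form a semisimple braided tensor category $\mathcal C^k$. Its simple objects are
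$$X_{r,s}(\ell,\lambda)=L_{r,s}\otimes\Pi_\ell(\lambda),\qquad 1\le r<u,\quad 1\le s<v,\quad \ell\in\mathbb Z,\quad\lambda\in\mathbb C/\mathbb Z,$$
where $L_{r,s}=L_{u-r,v-s}$. In a tensor product the Virasoro factors are fused and the labels $(\ell,\lambda)$ are added. Put
$$M=X_{1,2}(1,-t/2)\quad(v\ge3),\qquad\qquad M=X_{1,1}(2,-t)\quad(v=2),$$
and let $\mathfrak B(M)$ be the Nichols algebra of $M$ in $\mathcal C^k$.

**Theorem A** (Creutzig–Lentner [CL, Theorem 2.1]). *For all coprime $u,v\ge2$ there is an equivalence of braided tensor categories*
$$\mathcal D^k\;\simeq\;\mathcal U^k:={}^{\mathfrak B(M)}_{\mathfrak B(M)}\mathcal{YD}(\mathcal C^k).$$

In [CL], the category $\mathcal U^k$ is interpreted in terms of a partially semisimplified quantum $\mathfrak{sl}_{2|1}$.

### Previous work

To my knowledge, the proof in [CL] is the only one available. It follows the plan of Creutzig, Lentner and Rupert [CLR]. One regards $\mathrm{Vir}_{u,v}\otimes\Pi(0)$ as a commutative algebra $A$ in $\mathcal D^k$ and describes the $A$-modules by a Hopf algebra. One then shows that Schauenburg's functor from $\mathcal D^k$ to a relative Drinfeld center is an equivalence. For finite categories the last step follows from Frobenius–Perron dimensions [CLR, SY], but $\mathcal D^k$ is not finite.

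The proof in [CL] has three parts.

1. It takes a splitting functor from [CLR], and extends the representability of module categories and the relative coend reconstruction of [LM] to infinite categories.
2. It takes full faithfulness of Schauenburg's functor from [CMSY]. For essential surjectivity it uses extension of scalars for comonads, a monadic Nakayama lemma, and the computed structure of the free module on $A$.
3. It computes $\mathfrak B(M)$ from braiding eigenvalues and $6j$-symbols, and identifies it with the reconstructed Hopf algebra by deformation theory.

### What is new

We keep the plan of [CLR] and replace each of the three parts by a direct argument.

1. The label $\ell$ gives every $A$-module a weight filtration. The associated graded $H$ of the projective cover of the unit is the required Hopf algebra (§§3–4).
2. Monodromy gives an algebra map from the free module on $A$ to $H$. It is surjective because it detects non-local modules, and injective by a length count. This gives both fullness and essential surjectivity (§5).
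3. The vanishing of $H$ in degree three forces $H=\mathfrak B(M)$ (§6). No braiding or associator is computed.

The first two steps prove a general criterion, Theorem B, which assumes neither finiteness nor non-degeneracy. No result of [CL] or [CLR] is used.

In particular, we avoid the lemma of [CL, §9.3] that a morphism of monads with fully faithful restriction functor is epic. That lemma needs further hypotheses, as the inclusion of the upper triangular matrices in $M_2(\mathbb C)$ shows.

We quote only standard categorical facts and the four facts about $L_k(\mathfrak{sl}_2)$ listed in §7. These four predate [CL] and are also inputs there.

## 2. Conventions and the criterion

Tensor categories are as in [EGNO]: $\mathbb C$-linear, abelian, locally finite and rigid, with simple unit. Their product is exact in each variable, and the product of a projective object with any object is projective [EGNO, §4.2]. We suppress associators, write $X$ for $\mathrm{id}_X$, and write $\operatorname{len}$ for length.

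Let $A$ be a commutative algebra in a braided tensor category $(\mathcal D,\boxtimes,c)$. A left $A$-module $(B,l_B)$ is a bimodule with right action $l_Bc_{B,A}$. Thus the left $A$-modules form a monoidal category $\mathcal B$, with product $\otimes=\boxtimes_A$ and unit $\mathbf 1=A$. A module is *local* if
$$l_B\,c_{B,A}\,c_{A,B}=l_B.$$
The local modules form a braided monoidal subcategory $\mathcal C\subset\mathcal B$.

We use three standard facts. For the first two see [Pa], [Sch] and [EGNO, §8.8]; they are recalled in [SY, §4.3].

**(F1)** For $B\in\mathcal B$ and $X\in\mathcal C$, the braiding of $\mathcal D$ descends to a natural isomorphism $c_{B,X}:B\otimes X\to X\otimes B$ in $\mathcal B$. For $B\in\mathcal C$ this is the braiding of $\mathcal C$.

The *relative center* $\mathcal Z_{\mathcal C}(\mathcal B)$ is the full subcategory of the Drinfeld center consisting of the pairs $(Y,\ \gamma_B:Y\otimes B\to B\otimes Y)$ with $\gamma_X=c_{Y,X}$ for all $X\in\mathcal C$.

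**(F2)** The free module functor $F=A\boxtimes-:\mathcal D\to\mathcal B$ is monoidal, and is left adjoint to the forgetful functor $G$. The unit of $A$ induces identifications
$$FV\otimes B=V\boxtimes B,\qquad B\otimes FV=B\boxtimes V$$
in $\mathcal D$. Under these, $c_{V,B}$ is a half-braiding on $FV$. This lifts $F$ to a braided monoidal functor $\Phi:\mathcal D\to\mathcal Z_{\mathcal C}(\mathcal B)$, called Schauenburg's functor.

**(F3)** ([Be, Proposition 3.6.1], [La, Proposition 3.36].) Let $(H,m,\eta,\Delta,\varepsilon)$ be a Hopf algebra in $\mathcal C$ with invertible antipode $S$. Embed $\mathcal C$ in the category ${}_H\mathcal C$ of $H$-modules as the trivial modules. Then $\mathcal Z_{\mathcal C}({}_H\mathcal C)\simeq{}^H_H\mathcal{YD}(\mathcal C)$ as braided categories. Here a Yetter–Drinfeld module is an $H$-module $(Y,\rho_Y)$ with a coaction $\delta:Y\to H\otimes Y$ such that
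$$(m\otimes Y)(H\otimes c_{Y,H})(\delta\rho_Y\otimes H)(H\otimes c_{H,Y})(\Delta\otimes Y)=(m\otimes\rho_Y)(H\otimes c_{H,H}\otimes Y)(\Delta\otimes\delta).\tag{1}$$
Tensor products carry the diagonal action and coaction. The half-braiding corresponding to $\delta$ is
$$\gamma_B=(\rho_B\otimes Y)(H\otimes c_{Y,B})(\delta\otimes B).\tag{2}$$

**Theorem B.** *Suppose that $\mathcal B$ is a tensor category and that the following hold.*

* **(H1)** *An $A$-module is local if and only if it is semisimple.*
* **(H2)** *The simple $A$-modules have integer degrees, such that every simple summand of $X\otimes Y$ has degree $\deg X+\deg Y$. The unit has a projective cover $\pi:P\to\mathbf 1$ in $\mathcal B$, and all composition factors of $\ker\pi$ have positive degree.*
* **(H3)** $\operatorname{len}_{\mathcal B}F(A)\le\operatorname{len}_{\mathcal B}P$.

*Then the direct sum $H$ of the composition factors of $P$ has the structure of a Hopf algebra in $\mathcal C$, graded by degree, with $H_0=\mathbf 1$. There are a tensor equivalence $\mathcal B\simeq{}_H\mathcal C$ and a braided tensor equivalence $\mathcal D\simeq{}^H_H\mathcal{YD}(\mathcal C)$.*

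We prove Theorem B in §§3–5.

## 3. The weight filtration

The following construction is modelled on the weight filtration in mixed Hodge theory [De].

**Lemma 1.** *There is an exact, length-preserving monoidal functor $\omega:\mathcal B\to\mathcal C$ which is the identity on $\mathcal C$ and satisfies $\omega(c_{B,X})=c_{\omega B,X}$ for $X\in\mathcal C$.*

*Proof.* For simple $X$, the projective object $P\otimes X$ maps onto $X$. The kernel $(\ker\pi)\otimes X$ has only composition factors of degree $>\deg X$.

Let $B_{\ge n}$ be the largest subobject of $B$ whose composition factors all have degree $\ge n$. Then all factors of $B/B_{\ge n}$ have degree $<n$. Indeed, a factor $X$ of degree $\ge n$ would give a nonzero map $P\otimes X\to B/B_{\ge n}$, whose image contradicts maximality.

So $B_{\ge n}$ is the unique subobject with factors of degree $\ge n$ whose quotient has factors of degree $<n$. By uniqueness, the filtration of a subobject or quotient of $B$ is the induced one. Hence $\operatorname{gr}_nB=B_{\ge n}/B_{\ge n+1}$ is an exact functor of $B$.

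An object $N$ whose factors all have degree $n$ is semisimple. To see this, let $N\to X$ be a simple quotient and lift $\pi\otimes X$ to a map $P\otimes X\to N$. The lift kills $(\ker\pi)\otimes X$, so it splits $N\to X$. Now induct on length.

Therefore $\omega B=\bigoplus_n\operatorname{gr}_nB$ lies in $\mathcal C$. The functor $\omega$ is exact, preserves length, and is canonically the identity on $\mathcal C$.

Filter $B\otimes B'$ by $T_n=\sum_{i+j=n}B_{\ge i}\otimes B'_{\ge j}$. The inclusions induce epimorphisms
$$\bigoplus_{i+j=n}\operatorname{gr}_iB\otimes\operatorname{gr}_jB'\longrightarrow T_n/T_{n+1}.$$
Summed over $n$, both sides have length $\operatorname{len}(B\otimes B')$, so these maps are isomorphisms. Thus $T_n/T_{n+1}$ has only factors of degree $n$, and $T_n=(B\otimes B')_{\ge n}$ by uniqueness.

We obtain natural isomorphisms $\omega B\otimes\omega B'\cong\omega(B\otimes B')$. They are associative and unital because they are induced by inclusions, and they are the identity on $\mathcal C$. The last assertion follows from naturality of $c_{-,X}$ for the maps $B\leftarrow B_{\ge n}\to\operatorname{gr}_nB$. ∎

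## 4. The Hopf algebra

This section proves a categorical form of Radford's projection theorem (compare [BLV, LM]). In our situation it can be checked directly on $P$.

Put $H=\omega P$ and $\varepsilon=\omega(\pi):H\to\mathbf 1$. By (H2), $H$ lives in degrees $\ge0$, and $\varepsilon$ identifies $H_0$ with $\mathbf 1$. Let $\eta:\mathbf 1\to H$ be the resulting inclusion.

**Lemma 2.** *For $X\in\mathcal C$ and $B\in\mathcal B$, the following map is bijective:*
$$\operatorname{Hom}_{\mathcal B}(P\otimes X,B)\to\operatorname{Hom}_{\mathcal C}(X,\omega B),\qquad f\mapsto\bar f=\omega(f)(\eta\otimes X).$$

*Proof.* Both sides are exact in $B$, and the map is natural. By the five lemma and induction on length, we may assume that $B$ is simple. Then $B\otimes X^*$ is semisimple by (H1), so every map $P\to B\otimes X^*$ factors uniquely through $\pi$. By duality, every $f$ has the form $g(\pi\otimes X)$ for a unique $g:X\to B$. For this $f$ we have $\bar f=g$. ∎

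**Proposition 3.** *$H$ is a graded Hopf algebra in $\mathcal C$ with invertible antipode. The functor $\omega$ lifts to a tensor equivalence $\mathcal B\simeq{}_H\mathcal C$ which equips each $X\in\mathcal C$ with the trivial action.*

*Proof.* Use Lemma 2 to define
$$a_B:P\otimes\omega B\to B\ \text{ by }\ \bar a_B=\mathrm{id},\qquad\qquad d:P\to P\otimes P\ \text{ by }\ \bar d=\eta\otimes\eta.$$
For $f:B\to B'$ and $X\in\mathcal C$ we have
$$f\,a_B=a_{B'}(P\otimes\omega f),\tag{3}$$
$$a_{B\otimes X}=a_B\otimes X,\qquad a_{\mathbf 1}=\pi,\qquad a_P(P\otimes\eta)=\mathrm{id}_P,\tag{4}$$
$$a_{B\otimes B'}=(a_B\otimes a_{B'})(P\otimes c_{P,\omega B}\otimes\omega B')(d\otimes\omega B\otimes\omega B'),\tag{5}$$
$$(d\otimes P)d=(P\otimes d)d,\qquad(\pi\otimes P)d=\mathrm{id}_P=(P\otimes\pi)d.\tag{6}$$
In each identity the two sides have the same image under the bijection of Lemma 2. That image is $\omega f$ in (3); $\mathrm{id}$, $\mathrm{id}$ and $\eta$ in (4); $\mathrm{id}$ in (5); and $\eta^{\otimes3}$ and $\eta$ in (6).

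Put $\rho_B=\omega(a_B)$, $m=\rho_P$ and $\Delta=\omega(d)$. By definition, $\rho_B(\eta\otimes\omega B)=\mathrm{id}$ and $\Delta\eta=\eta\otimes\eta$. Now apply $\omega$ to (3)–(6).

* Identity (3) for $f=a_B$, together with (4), gives $\rho_B(m\otimes\omega B)=\rho_B(H\otimes\rho_B)$. Also (4) gives $m(H\otimes\eta)=\mathrm{id}$. So $H$ is an algebra and $\omega B$ is an $H$-module.
* By (3), every $\omega f$ is $H$-linear. By (4), $H$ acts trivially on each $X\in\mathcal C$, and $\omega(P\otimes X)$ is the free module $H\otimes X$.
* By (6), $(H,\Delta,\varepsilon)$ is a coalgebra. By (5), $H$ acts on $\omega B\otimes\omega B'$ diagonally through $\Delta$.
* The $H$-linearity of $\Delta=\omega(d)$ and of $\varepsilon=\omega(\pi)$ says precisely that these maps are multiplicative.

Thus $H$ is a bialgebra, and $\omega$ lifts to an exact monoidal functor $\Omega:\mathcal B\to{}_H\mathcal C$.

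All morphisms of $\mathcal C$ preserve degree, so $H$ is a graded bialgebra with $H_0=\mathbf 1$. As usual, the finite sum of convolution powers $S=\sum_{n\ge0}(\eta\varepsilon-\mathrm{id})^{*n}$ is an antipode. The same sum for the coproduct $c_{H,H}^{-1}\Delta$ gives its inverse.

Since $\operatorname{Hom}_H(H\otimes X,\Omega B)=\operatorname{Hom}_{\mathcal C}(X,\omega B)$, Lemma 2 says that $\Omega$ is bijective on morphisms out of $P\otimes X$. Each $a_B$ is epic, because $\rho_B$ is epic and $\omega$ is exact and preserves length. Hence every object of $\mathcal B$ is the cokernel of a map $P\otimes X'\to P\otimes X$. It follows that $\Omega$ is fully faithful. Every $H$-module is the cokernel of a map between free modules, so $\Omega$ is essentially surjective. ∎

By Lemma 1, this equivalence preserves the isomorphisms $c_{B,X}$. Using (F3), we may therefore identify
$$\mathcal B={}_H\mathcal C,\qquad\quad\mathcal Z:=\mathcal Z_{\mathcal C}(\mathcal B)={}^H_H\mathcal{YD}(\mathcal C).$$
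The local $A$-modules become the trivial $H$-modules.

## 5. Schauenburg's functor is an equivalence

For $Y\in\mathcal Z$ and a morphism $f:Y\to\mathbf 1$ in $\mathcal B$, put
$$f^\sharp=(H\otimes f)\delta:Y\to H.$$
The comodule axioms show that $f^\sharp$ is a comodule map to $(H,\Delta)$. For morphisms $g$ of $\mathcal Z$ they also give
$$\varepsilon f^\sharp=f,\qquad(fg)^\sharp=f^\sharp g,\qquad(f\otimes f')^\sharp=m(f^\sharp\otimes f'^\sharp),\qquad\mathrm{id}_{\mathbf 1}^\sharp=\eta.\tag{7}$$

Moreover, $f^\sharp$ intertwines the action on $Y$ with the adjoint action:
$$f^\sharp\rho_Y=\mathrm{ad}\,(H\otimes f^\sharp),\qquad\mathrm{ad}=m(m\otimes S)(H\otimes c_{H,H})(\Delta\otimes H).\tag{8}$$
This is well known (compare [LW]), and here is the check. For $\varphi:H\otimes Y\to H$ and $\alpha:H\to H$, set
$$\varphi\star\alpha=m(\varphi\otimes\alpha)(H\otimes c_{H,Y})(\Delta\otimes Y).$$
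This is a right action of the convolution algebra $\operatorname{End}(H)$. Applying $H\otimes f$ to (1) gives $(f^\sharp\rho_Y)\star\mathrm{id}=m(H\otimes f^\sharp)$. Applying $\star\,S$ to both sides gives (8).

Now let $E=\Phi(A)$, which is an algebra in $\mathcal Z$. The multiplication of $A$ is a morphism $\mu:F(A)\to\mathbf 1$ in $\mathcal B$. It is an algebra map: under the adjunction, both $\mu\otimes\mu$ and the composite of $\mu$ with the product of $F(A)$ correspond to the multiplication $A\boxtimes A\to A$. By (7),
$$\theta=\mu^\sharp:E\to H$$
is an algebra map in $\mathcal C$, and $\varepsilon\theta=\mu$.

**Lemma 4.** *$\theta$ is an isomorphism.*

*Proof.* Under the identifications of (F2), the map $\mu\otimes B:E\otimes B\to B$ is $l_B$, while $(B\otimes\mu)\gamma_B$ is $l_Bc_{B,A}c_{A,B}$ (compare [SY, §2.2]). By (2), we have $(B\otimes\mu)\gamma_B=\rho_B(\theta\otimes B)$. Hence $B$ is local if and only if $\rho_B(\theta\otimes B)=\mu\otimes B$. Write $E=\mathbf 1\oplus K$ in $\mathcal B$, with $K=\ker\mu$. The criterion becomes
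$$B\text{ is local}\iff\theta(K)\text{ acts by zero on }B.$$

Let $H^+=\ker\varepsilon$ and $J=\theta(K)+(H^+)^2$. Since $(H^+)^2\subset J\subset H^+$, the subobject $J$ is a two-sided ideal. Thus $\theta(K)$ acts by zero on the module $H/J$. So $H/J$ is local, which means that $H$ acts trivially on it. Therefore
$$H^+=\theta(K)+(H^+)^2.$$
By induction on $n$, the subalgebra $\theta(E)$ contains every $H_n$. So $\theta$ is epic. By (H3), $\operatorname{len}E\le\operatorname{len}H$ in $\mathcal C$, so $\theta$ is an isomorphism. ∎

**Lemma 5.** *For $Y\in\mathcal Z$ and $W\in\mathcal D$, the following map is bijective:*
$$\operatorname{Hom}_{\mathcal Z}(Y,\Phi(A\boxtimes W))\to\operatorname{Hom}_{\mathcal B}(Y,FW),\qquad g\mapsto(\mu\otimes FW)g.$$

*Proof.* We have $\Phi(A\boxtimes W)=E\otimes\Phi W$. Moving $\Phi W$ to the source by duality, we may assume that $W$ is the unit. Given $f:Y\to\mathbf 1$, the map $\theta^{-1}f^\sharp:Y\to E$ is a comodule map. It is also a module map, by (8) applied to $f$ and to $\mu$. By (7),
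$$\mu\,\theta^{-1}f^\sharp=\varepsilon f^\sharp=f,\qquad\theta^{-1}(\mu g)^\sharp=g.$$
So $f\mapsto\theta^{-1}f^\sharp$ is the inverse map. ∎

**Proof of Theorem B.** It remains to show that the braided monoidal functor $\Phi$ is an equivalence. It is exact because $\boxtimes$ is exact. It is faithful because the unit of $A$ gives natural monomorphisms $i:W\to A\boxtimes W$.

*Fullness.* The composite
$$\operatorname{Hom}_{\mathcal D}(V,A)\xrightarrow{\ \Phi\ }\operatorname{Hom}_{\mathcal Z}(\Phi V,E)\xrightarrow{\ \mu\circ-\ }\operatorname{Hom}_{\mathcal B}(FV,\mathbf 1)$$
is the adjunction bijection. The second arrow is bijective by Lemma 5, hence so is the first. By duality, $\Phi$ is bijective on $\operatorname{Hom}_{\mathcal D}(V,A\boxtimes W)$ for all $V$ and $W$.

Given $g:\Phi V\to\Phi W$, we can therefore write $\Phi(i)g=\Phi(h)$ with $h:V\to A\boxtimes W$. Let $q$ be the cokernel of $i$. Then $\Phi(qh)=0$, so $qh=0$ and $h=ih'$ for some $h'$. Since $\Phi(i)$ is monic, $g=\Phi(h')$.

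*Essential surjectivity.* Every object of $\mathcal B$ is a quotient of a free module. Duals of free modules are free, since $F$ is monoidal. So every object of $\mathcal B$ embeds in a free module.

Let $Y\in\mathcal Z$, and choose a monomorphism $Y\to FW$ in $\mathcal B$. By Lemma 5 it factors through a morphism $Y\to\Phi(A\boxtimes W)$ of $\mathcal Z$, which must be monic. Repeating this for the cokernel gives an exact sequence
$$0\to Y\to\Phi V\to\Phi V'.$$
By fullness the last map is $\Phi(h)$ for some $h$. By exactness, $Y\cong\Phi(\ker h)$. ∎

## 6. Recognising the Nichols algebra

For $M\in\mathcal C$, let $T(M)$ be the tensor algebra, made into a bialgebra by declaring $M$ primitive. The quantum symmetrizer $\mathfrak S_n$ is the component $T^n(M)\to T^1(M)^{\otimes n}$ of the iterated coproduct. The Nichols algebra is $\mathfrak B(M)=T(M)/\bigoplus_n\ker\mathfrak S_n$; see [HS, §1.9].

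**Lemma 6.** *Let $H=\mathbf 1\oplus H_1\oplus H_2$ be a graded bialgebra in $\mathcal C$. Suppose that $M=H_1$ is nonzero and that $H_2$ is simple or zero. Then $H\cong\mathfrak B(M)$.*

*Proof.* For degree reasons $M$ is primitive. So its inclusion extends to a graded bialgebra map $p:T(M)\to H$. Consequently $\mathfrak S_n$ factors as
$$M^{\otimes n}\xrightarrow{\ p_n\ }H_n\xrightarrow{\ q_n\ }M^{\otimes n},$$
where $p_n$ is the iterated product of $H$ and $q_n$ is a component of its iterated coproduct.

It suffices to show that each $p_n$ is epic and each $q_n$ is monic. This is clear unless $n=2$ and $H_2$ is simple. In that case we need only show $p_2\ne0$ and $q_2\ne0$.

The product $M\otimes H_2\to H_3=0$ vanishes. Restrict the axiom
$$\Delta m=(m\otimes m)(H\otimes c_{H,H}\otimes H)(\Delta\otimes\Delta)$$
to $M\otimes H_2$, and take its component in $H_1\otimes H_2$. Exactly two terms contribute on the right:
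$$0=\mathrm{id}_{M\otimes H_2}+(M\otimes p_2)(c_{M,M}\otimes M)(M\otimes q_2).$$
Since $M\otimes H_2\neq0$, neither $p_2$ nor $q_2$ vanishes. ∎

## 7. Proof of Theorem A

We use the following known facts.

**(V1)** $\mathcal D^k$ is a braided tensor category. The abelian structure is due to [ACK], the braided monoidal structure to [Cr], and rigidity to [CMY, Theorem 1.1] and independently [NORW].

**(V2)** $A=\mathrm{Vir}_{u,v}\otimes\Pi(0)$ is a commutative algebra in $\mathcal D^k$, and its braided category of local modules is $\mathcal C^k$ ([Ad], [HKL], [CKM]; see [CMY, §4]).

**(V3)** Every simple $A$-module is local, and the category $\mathcal B$ of $A$-modules is rigid. The unit of $\mathcal B$ has a projective cover $P$. Its composition factors are $\mathbf 1$, $M$ and $X_{1,1}(2,-t)$ if $v\ge3$. They are $\mathbf 1$ and $M$ if $v=2$. See [CMY, §4.2 and Theorems 4.12, 4.14] and [CMSY, Theorem 3.14].

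**(V4)** The $\mathfrak{sl}_2$-weights of $X_{r,s}(\ell,\lambda)$ lie in $2\lambda+\mathbb Q$. The simple objects of $\mathcal C^k$ with $\lambda\notin\mathbb Q$ remain simple and pairwise non-isomorphic in $\mathcal D^k$. They are spectral flows of relaxed highest-weight modules. See [Ad, §7] and [CMY, §§2.2, 4].

By (V1)–(V3), $\mathcal B$ is a tensor category and (H1) holds. Hypothesis (H2) holds with $\deg X_{r,s}(\ell,\lambda)=\ell$.

To check (H3) we induce a generic module, a device taken from the proof of [CMY, Theorem 4.14]. Let $X=X_{1,1}(0,\sqrt2)$, which is invertible. For a simple $A$-module $Y$, (V4) shows that
$$\operatorname{Hom}_{\mathcal B}(FGX,Y)=\operatorname{Hom}_{\mathcal D^k}(GX,GY)$$
is one-dimensional if $Y\cong X$ and zero otherwise. Thus $FGX$ has simple top $X$, so it is a quotient of the projective object $P\otimes X$.

By (F2), $G(F(A)\otimes X)\cong A\boxtimes GX=GFGX$. Since $t$ is rational, all composition factors of $P\otimes X$ have irrational label $\lambda$, so they stay simple under $G$. Hence
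$$\operatorname{len}_{\mathcal B}F(A)=\operatorname{len}_{\mathcal B}(F(A)\otimes X)\le\operatorname{len}_{\mathcal D^k}GFGX\le\operatorname{len}_{\mathcal D^k}G(P\otimes X)=\operatorname{len}_{\mathcal B}P.$$
This is (H3).

Theorem B now gives a braided tensor equivalence $\mathcal D^k\simeq{}^H_H\mathcal{YD}(\mathcal C^k)$. If $v\ge3$, then $H=\mathbf 1\oplus M\oplus X_{1,1}(2,-t)$, in degrees $0,1,2$. If $v=2$, then $H=\mathbf 1\oplus M$, and we halve the grading. In both cases Lemma 6 gives $H\cong\mathfrak B(M)$. ∎

The proof also recovers two intermediate results of [CL]: the decomposition of $\mathfrak B(M)$ into simple objects, and the tensor equivalence between $A$-modules and $\mathfrak B(M)$-modules. It applies unchanged if one restricts to real weights and to $\lambda\in\mathbb R/\mathbb Z$.
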